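\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{TheoremOne}{Theorem 1}
\newtheorem*{TheoremTwo}{Theorem 2}
\newtheorem*{ProblemEP}{The exponent problem (EP)}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Tra}{\operatorname{Tra}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{The exponent problem for Schur multipliers of $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponent problem asks how large the exponent of the Schur multiplier $M(G)$ can be in terms of the exponent of the finite group $G$. For $p$-groups it has been conjectured that $\exp M(G)$ divides $p\exp G$.

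We disprove this conjecture for every prime $p$, and show that no bound $C(\exp G)^c$ with $c<6/5$ holds. We carry a cohomology class by a finite central extension which need not be a stem extension, and we extract roots of the class by prescribing the power map of a larger extension. The same lower bound holds for the Bogomolov multiplier.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}
The twisted complex group algebras of a finite group $G$ are parametrized by its Schur multiplier $M(G)=H^2(G,\C^*)$. Schur showed that $(\exp M(G))^2$ divides $|G|$ \cite{Schur}. The relation between $\exp M(G)$ and $\exp G$ is much less understood.

\begin{ProblemEP}
Determine how large $\exp M(G)$ can be for a finite group $G$ of given exponent.
\end{ProblemEP}

The $p$-part of $M(G)$ embeds in the multiplier of a Sylow $p$-subgroup, so (EP) is a question on $p$-groups. Three answers have been conjectured, see the survey \cite{Thomas}:
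\begin{enumerate}
\item[(A)] $\exp M(G)$ divides $\exp G$. This is known as Schur's exponent conjecture.
\item[(B)] If $G$ is a $p$-group, then $\exp M(G)$ divides $p\exp G$.
\item[(C)] $\exp M(G)$ divides $(\exp G)^2$. This is due to Moravec.
\end{enumerate}
Statement (A) holds for many families, for example for powerful $p$-groups \cite{LM}. Using the solution of the restricted Burnside problem, Moravec proved that $\exp M(G)$ is bounded by some function of $\exp G$ \cite{Moravec07}. Explicit bounds which also involve the class or the derived length are given in \cite{Sambonet15,Sambonet17}.

In the other direction, Bayes, Kautsky and Wamsley found a group of exponent $4$ whose multiplier has exponent $8$ \cite{BKW}. Almost fifty years later Vaughan-Lee gave the first counterexamples to (A) of odd order. They have exponents $5$ and $9$, and their multipliers have exponents $25$ and $27$ \cite{VL}. These examples rest on machine computation, and each of them satisfies (B). We know of no earlier counterexample to (B), nor of one to (A) for a prime $p\geq 7$. Our main result gives both, for all primes.

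\begin{TheoremOne}
For every prime $p$ and every $n\geq 1$ there is a finite group $G$ of exponent $p^n$ such that
$$\exp M(G)\geq p^{\,n+\lfloor (n-1)/5\rfloor}.$$
In particular (A) and (B) fail for every prime. Moreover, for no prime $p$ are there constants $C$ and $c<6/5$ such that $\exp M(G)\leq C(\exp G)^c$ for all finite $p$-groups $G$.
\end{TheoremOne}

The covers in our proof resemble a construction of Margolis and Schnabel \cite{MS}, which goes back to Yamazaki \cite{Yamazaki}. To study twisted group algebras they replace the Schur cover by a finite central extension whose kernel need not lie in the commutator subgroup. Such a cover records the scalars attached to powers of the basis elements as well as those attached to commutators, and the former may have larger order than the cohomology class. Sambonet's unitary cover \cite{Sambonet15} uses a related feature to obtain upper bounds in (EP).

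We obtain lower bounds by choosing the power map first and constructing the cover afterwards. If the power map is a homomorphism, then taking a $q$-th root of a class costs a factor $q$ in the exponent of the group. If it is allowed to be a polynomial of degree $q$, the same cost can pay for a $pq$-th root. The main point is that $q=p^4$ suffices however large the group is, so that the gain can be repeated at a fixed cost.

The construction also applies to the Bogomolov multiplier $B_0(G)$, the group of classes in $M(G)$ which are trivial on all abelian subgroups. It is the unramified Brauer group which obstructs Noether's rationality problem \cite{Bogomolov}. Moravec proved that $\exp B_0(G)$ divides $\exp G$ for several families, including metabelian groups and groups of exponent $4$ \cite{Moravec19}. This also fails in general.

\begin{TheoremTwo}
For every prime $p$ and every $n\geq 2$ there is a finite group $G$ of exponent $p^n$ such that
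$$\exp B_0(G)\geq p^{\,n+\lfloor (n-2)/5\rfloor}.$$
\end{TheoremTwo}

We do not decide (C). Theorem 1 suggests the following quantitative form of it.

\begin{problem}\label{prob:growth}
For a prime $p$, determine the upper limit of $\log\exp M(G)/\log\exp G$, where $G$ runs over the finite $p$-groups and $\exp G\to\infty$. It is at least $6/5$, and (C) predicts that it is at most $2$.
\end{problem}

Section~\ref{pre} collects facts on transgression, coverings of surfaces and polynomials. In Section~\ref{marked} we define the covers we work with, and show how to take a $p$-th root of a class inside the Bogomolov multiplier. In Section~\ref{power} we construct covers with a prescribed power map. In Section~\ref{examples} we find a suitable power map of bounded degree and prove both theorems.

\section{Preliminaries}\label{pre}
Throughout, $p$ is a prime, $k$ is the field with $p$ elements and $G$ is a finite $p$-group. We write $\T=\mathbb{Q}/\mathbb{Z}$ additively and identify it with the roots of unity in $\C^*$, so that $M(G)=H^2(G,\T)$. We let $\iota:k\to\T$ be the embedding with $\iota(1)=1/p$.

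For a group $R$ we denote by $R'$ its commutator subgroup, by $\gamma_i(R)$ the terms of its lower central series and by $R^q$ the subgroup generated by all $q$-th powers. Commutators are $[x,y]=xyx^{-1}y^{-1}$. A group acts on a normal subgroup by $x\mapsto gxg^{-1}$, and on functions by $(gf)(x)=f(g^{-1}\cdot x)$. The dual of a $k$-vector space $X$ is $X^*$, and $U_n$ is the group of upper unitriangular $n\times n$ matrices over $k$.

\subsection{The transgression map}
Let $G=F/R$ with $F$ free of finite rank. The Hochschild--Serre sequence
\begin{equation}\label{eq:HS}
\Hom(F,\T)\longrightarrow \Hom(R,\T)^F\xrightarrow{\ \Tra\ } M(G)\longrightarrow 0
\end{equation}
is exact, and it is compatible with restriction to subgroups of $G$. For an $F$-invariant homomorphism $\omega:R\to\T$, the group $F/\ker\omega$ is a finite central extension of $G$ with cyclic kernel. Its representations lying over $\omega$ are the modules of the twisted group algebra belonging to $\Tra(\omega)$.

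\subsection{Coverings of surfaces}\label{sec:surfaces}
From now on $F$ has a given basis $a_1,b_1,\dots,a_d,b_d$ with $d\geq 1$. We set
$$r=[a_1,b_1]\cdots[a_d,b_d]$$
and let $N$ be the normal closure of $r$. Then $F/N$ is the fundamental group of the closed oriented surface of genus $d$, which has a cell structure with one vertex, $2d$ edges and one face.

A subgroup $K$ of finite index in $F$ which contains $N$ corresponds to a connected covering surface $\Sigma_K$ with $|F:K|$ faces. Its fundamental group is $K/N$, and that of its $1$-skeleton is $K$. Thus $K/K'$ is the group of integral $1$-cycles. The $F$-conjugates of $r$ map onto the set of boundaries of faces, and all relations between these boundaries follow from the vanishing of their sum.

We call a homomorphism $K\to\T$ \emph{uniform} if it has the same value on all $F$-conjugates of $r$.

\begin{lemma}\label{lem:root}
Let $\lambda:K\to\T$ be uniform and let $n\geq1$. Suppose that $\tau\in\T$ satisfies $n\tau=\lambda(r)$ and $|F:K|\,\tau=0$. Then there is a uniform $\theta:K\to\T$ with $n\theta=\lambda$ and $\theta(r)=\tau$.
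\end{lemma}

\begin{proof}
Since $|F:K|\,\tau=0$, we can define $\theta$ on the group of $1$-boundaries by sending the boundary of each face to $\tau$. As $H_1(\Sigma_K,\mathbb{Z})$ is free abelian, this group has a free abelian complement in $K/K'$. On a basis of the complement choose any values of $\theta$ with $n\theta=\lambda$.
\end{proof}

The cup product of $\Sigma_K$ gives a nondegenerate alternating form $\langle\ ,\ \rangle$ on $\Hom(K/N,k)$. For a standard presentation $K/N=\langle x_i,y_i\mid\prod_i[x_i,y_i]\rangle$ it is
$$\langle\chi,\psi\rangle=\sum_i\bigl(\chi(x_i)\psi(y_i)-\chi(y_i)\psi(x_i)\bigr).$$
Pulling $\chi$ and $\psi$ back to a finite covering multiplies $\langle\chi,\psi\rangle$ by the degree.

Now let $R\supseteq N$ be normal with $F/R=G$. The cellular chain complex of $\Sigma_R$ over $k$,
\begin{equation}\label{eq:complex}
C_2\xrightarrow{\ \partial\ }C_1\xrightarrow{\ \partial\ }C_0,
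\end{equation}
consists of free $kG$-modules, and $C_2=C_0=kG$. We write $Z$ for the $1$-cycles, $B$ for the $1$-boundaries and $V=Z/B$. As $G$-modules,
$$Z=R/R'R^p\qquad\text{and}\qquad V=R/NR'R^p.$$
Functions on $Z$ or on $V$ will also be viewed as functions on $R$.

\subsection{Polynomials on free modules}
For a finite-dimensional $kG$-module $X$ let $\Pol(X)=S^p(X^*)$ be the module of homogeneous polynomials of degree $p$ on $X$. Let $\mathcal{T}$ be a set of representatives for the conjugacy classes of subgroups of order $p$ in $G$. As $G$ is a $p$-group, the normalizer of $T\in\mathcal{T}$ is its centralizer $C_G(T)$.

\begin{lemma}\label{lem:poly}
Let $X$ be a finitely generated free $kG$-module.
\begin{enumerate}
\item The module $S^{p-1}(X^*)$ is free.
\item For $i\geq1$, restriction gives an isomorphism
$$H^i(G,\Pol(X))\longrightarrow\prod_{T\in\mathcal{T}}H^i(T,\Pol(X))^{C_G(T)}.$$
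\item Let $T=\langle t\rangle$ have order $p$. Sending a cocycle $\xi$ to the function $\xi(t)$ on the fixed space $X^T$ gives an isomorphism $H^1(T,\Pol(X))\to (X^T)^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis of $X^*$ which is permuted freely by $G$. Then $G$ permutes the monomials in this basis, and the order of the stabilizer of a monomial divides its degree. This gives (1). It also shows that $\Pol(X)$ is a direct sum of copies of $kG$ and of modules $k[G/T]$ with $T\in\mathcal{T}$.

It suffices to prove (2) for each of these summands, and for $kG$ both sides vanish. For $T_1\in\mathcal{T}$ we have
$$H^i(T_1,k[G/T])=H^i(T_1,k)\otimes k[(G/T)^{T_1}].$$
The fixed set is $C_G(T)/T$ if $T_1=T$ and is empty otherwise. So the right hand side of (2) has dimension one. Restriction to $T$ followed by projection to the coset $T$ is the Shapiro isomorphism $H^i(G,k[G/T])\to H^i(T,k)=k$. This proves (2).

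The map in (3) is well defined because coboundaries vanish on $X^T$. The monomials fixed by $T$ are the products $\prod_{u\in T}u\ell$, where $\ell$ runs over representatives of the $T$-orbits on the basis. The cocycles sending $t$ to these products form a basis of $H^1(T,\Pol(X))$. On $X^T$ they give the functions $\ell^p=\ell$, which form a basis of $(X^T)^*$.
\end{proof}

\section{Marked covers}\label{marked}
The order of a cohomology class can drop under inflation. To prevent this we distinguish a product of commutators and keep it central in every cover we construct. A relation of this type is also used in \cite{VL}.

\begin{definition}
A \emph{marking} of $G$ is a triple $(F,R,\omega)$, where $F$ is as in Section~\ref{sec:surfaces}, $R$ is a normal subgroup containing $r$ with $F/R=G$, and $\omega:R\to\T$ is an $F$-invariant homomorphism with $\omega(r)\neq0$. The \emph{order} of the marking is the order of $\omega(r)$.

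The marking is \emph{regular} if $\omega([x,y])=0$ for all $x,y\in F$ with $[x,y]\in R$.
\end{definition}

In the language of twisted group algebras, regularity says that every element of $G$ is $\alpha$-regular for $[\alpha]=\Tra(\omega)$.

\begin{lemma}\label{lem:marking}
Let $(F,R,\omega)$ be a marking of $G$ of order $m$.
\begin{enumerate}
\item The order of $\Tra(\omega)$ is divisible by $m$. In particular $m$ is a power of $p$.
\item Let $R\leq K\leq F$. If $K/R$ is cyclic, or if $K/R$ is abelian and the marking is regular, then $\omega$ extends to a homomorphism $K\to\T$.
\item If the marking is regular, then $\Tra(\omega)\in B_0(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $n\Tra(\omega)=0$, then $n\omega$ extends to $F$ by \eqref{eq:HS}, and so it vanishes on $r\in F'$. This gives (1). In both cases of (2) the group $K/\ker\omega$ is abelian, and $\T$ is divisible. Finally, (3) follows from (2) and the sequence \eqref{eq:HS} for $K/R$.
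\end{proof}

\begin{example}\label{ex:Heisenberg}
Let $j\geq1$, and map $F=\langle a_1,b_1\rangle$ onto the group of unitriangular $3\times3$ matrices over $\mathbb{Z}/p^j$ using its two standard generators. Let $R$ be the preimage of the center and let $\omega$ come from a faithful character of the center. This is a marking of $(\mathbb{Z}/p^j)^2$ of order $p^j$. It is not regular.
\end{example}

We will often enlarge a marked group as follows. Let $E$ be elementary abelian of order $p^2$. Adjoin two free generators $a,b$ to $F$ and set
$$F^+=F*\langle a,b\rangle,\qquad r^+=r[a,b].$$
Map $F^+$ onto $G\times E$ by sending $F$ onto $G$ as before and $a,b$ to generators of $E$. Let $R^+$ be the kernel, and let $\pi:F^+\to F$ be the retraction which kills $a$ and $b$. Then $(F^+,R^+,\omega\pi)$ is a marking of $G\times E$, which we call the \emph{stabilization} of the given one.

Stabilization preserves the order of the marking and regularity. It also preserves the exponent of the group, since $G\neq1$ by Lemma~\ref{lem:marking}. If $\theta:R\to\T$ is uniform, then so is $\theta\pi:R^+\to\T$.

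\begin{proposition}\label{prop:regular}
Suppose that $G$ has a marking of order $m$. Then there is a finite $p$-group of exponent dividing $p\exp G$ which has a regular marking of order $pm$.
\end{proposition}

\begin{proof}
After several stabilizations we may assume that the center of $G$ has rank at least $3$ and that $pm\exp G$ divides $|G|$. Choose $\tau\in\T$ with $p\tau=\omega(r)$. It has order $pm$. By Lemma~\ref{lem:root} there is a uniform $\theta:R\to\T$ with $p\theta=\omega$ and $\theta(r)=\tau$. Put
$$S=NR'R^p,\qquad \phi=\theta|_S.$$
Then $\phi$ is constant on the conjugates of $r$, vanishes on $R'$ and satisfies $\phi(x^p)=\omega(x)$ for $x\in R$. Hence it is $F$-invariant. So $(F,S,\phi)$ is a marking of order $pm$ of the finite $p$-group $F/S$, whose exponent divides $p\exp G$.

To prove regularity let $x,y\in F$ with $[x,y]\in S$, and put $K=\langle x,y\rangle R$. Then $K/R$ is abelian, and we claim that it is cyclic. Otherwise there are homomorphisms $\chi,\psi:K/R\to k$ with $\chi(x)=\psi(y)=1$ and $\chi(y)=\psi(x)=0$. As $K/R$ has rank $2$, some central subgroup of order $p$ of $G$ meets it trivially. So $\chi$ and $\psi$ extend to a subgroup of $F$ which contains $K$ with index $p$. It follows that $\langle\chi,\psi\rangle=0$ on $\Sigma_K$.

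Send each standard generator $u$ of $K/N$ to a matrix in $U_3$ with superdiagonal $(\chi(u),\psi(u))$. The defining relator is sent to the central matrix with corner entry $\langle\chi,\psi\rangle=0$, so we obtain a homomorphism $\rho:K/N\to U_3$. It maps $R$ into the center, which has order $p$, and therefore it kills $S$. But $\rho([x,y])\neq1$. This contradiction proves the claim.

By Lemma~\ref{lem:marking}, $\omega$ now extends to a homomorphism $\omega_K$ on $K$, which is uniform since $N\leq R$. As $K/R$ is cyclic, $pm$ divides $|F:K|$. So Lemma~\ref{lem:root} gives a uniform $\theta_K:K\to\T$ with $p\theta_K=\omega_K$ and $\theta_K(r)=\tau$. The homomorphism $\theta-\theta_K$ on $R$ is annihilated by $p$ and vanishes on $N$. Hence it vanishes on $S$, and $\phi([x,y])=\theta_K([x,y])=0$.
\end{proof}

\section{Covers with a prescribed power map}\label{power}
In the last proof the power map $x\mapsto\phi(x^p)$ was the homomorphism $\omega$, and the order of the marking grew by the same factor as the bound for the exponent. The next example shows that much more general power maps are available.

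\begin{example}\label{ex:unitriangular}
Let $q$ be a power of $p$ and let $A\in U_{q+1}$ have superdiagonal $(c_1,\dots,c_q)$. Then $A^q=1+(A-1)^q$ is central, and its upper right entry is $c_1c_2\cdots c_q$.
\end{example}

In order to use this we need homomorphisms from surface groups to $U_{q+1}$. The next lemma is the well-known argument for the vanishing of Massey products in surface and Demushkin groups, cf.\ \cite{Dwyer,MT}. Call a sequence $\chi_1,\dots,\chi_q$ of nonzero elements of $V^*=\Hom(R/N,k)$ \emph{admissible} if $\langle\chi_j,\chi_{j+1}\rangle=0$ for all $j<q$.

\begin{lemma}\label{lem:Massey}
For an admissible sequence $\chi_1,\dots,\chi_q$ there is a homomorphism $\rho:R/N\to U_{q+1}$ such that $\rho(x)$ has superdiagonal $(\chi_1(x),\dots,\chi_q(x))$ for all $x$.
\end{lemma}

\begin{proof}
Let $x_i,y_i$ be standard generators of $R/N$ and choose matrices $X_i,Y_i\in U_{q+1}$ with the required superdiagonals. Put $W=\prod_i[X_i,Y_i]$ and let $J$ be the algebra of strictly upper triangular matrices. The $(j,j+2)$-entry of $W$ is $\langle\chi_j,\chi_{j+1}\rangle$, so $W\in1+J^3$.

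Suppose that $W\in1+J^n$ with $3\leq n\leq q$. Given $\xi_1,\dots,\xi_{q+2-n}\in V^*$, add $\xi_j(x_i)$ to the $(j,j+n-1)$-entry of $X_i$ and $\xi_j(y_i)$ to that of $Y_i$. The new $W$ still lies in $1+J^n$, and its $(j,j+n)$-entry has changed by
$$\langle\xi_j,\chi_{j+n-1}\rangle+\langle\chi_j,\xi_{j+1}\rangle.$$
The form is nondegenerate and $\chi_j\neq0$. So we can take $\xi_1=0$ and choose $\xi_2,\xi_3,\dots$ in turn such that all these entries become zero. Then $W\in1+J^{n+1}$. Since $J^{q+1}=0$, we arrive at $W=1$.
\end{proof}

\begin{lemma}\label{lem:span}
Suppose that $\Sigma_R$ has genus at least $2$ and that $q\geq3$. Then $S^q(V^*)$ is spanned by the products of admissible sequences.
\end{lemma}

\begin{proof}
Let $\alpha_i,\beta_i$ be a symplectic basis of $V^*$, and consider a monomial of degree $q$ in this basis. If it contains only $\alpha$'s or only $\beta$'s, then any ordering of its factors is admissible. If it contains $\alpha_i$ and $\beta_j$ with $i\neq j$, write first all $\alpha$'s, ending with $\alpha_i$, and then all $\beta$'s, starting with $\beta_j$. This deals with every monomial in which two different indices occur.

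There remain the monomials $\alpha_i^u\beta_i^v$ with $u,v\geq1$. For $j\neq i$ the product
$$\alpha_i^{u-1}(\alpha_i+\alpha_j)(\beta_i-\beta_j)\beta_i^{v-1}$$
is admissible in the order written. Since $u+v\geq3$, it differs from $\alpha_i^u\beta_i^v$ by monomials in which both $i$ and $j$ occur.
\end{proof}

\begin{proposition}\label{prop:realize}
Let $G=F/R$ with $r\in R$ and $d\geq2$, and let $q\geq3$ be a power of $p$. Let $\theta:R\to\T$ be uniform, where $\theta(r)$ has order $m>1$ and $qm$ divides $|G|$. Suppose that there is a polynomial $P\in S^q(V^*)$ such that the function
$$f=\theta+\iota P:R\longrightarrow\T$$
is $F$-invariant. Then there is a finite $p$-group of exponent dividing $q\exp G$ which has a marking of order $qm$.
\end{proposition}

\begin{proof}
Put $S=NR^q\gamma_{q+1}(R)$. This is a normal subgroup of $F$, and $R/S$ is a finitely generated nilpotent group of exponent dividing $q$. So $F/S$ is a finite $p$-group of exponent dividing $q\exp G$.

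Let $\chi_1,\dots,\chi_q$ be admissible and let $\rho$ be as in Lemma~\ref{lem:Massey}. As $U_{q+1}$ has class $q$, the map $\rho$ kills $N\gamma_{q+1}(R)$. By Example~\ref{ex:unitriangular} it maps $S$ into the center. Its upper right entry is therefore a homomorphism $S\to k$ which sends $x^q$ to $\chi_1(x)\cdots\chi_q(x)$ for $x\in R$. By Lemma~\ref{lem:span}, a linear combination of such maps is a homomorphism $\Phi:S\to k$ with
$$\Phi(N\gamma_{q+1}(R))=0\qquad\text{and}\qquad\Phi(x^q)=P(x)\ \text{ for all }x\in R.$$

By Lemma~\ref{lem:root} there is a uniform $\theta_1:R\to\T$ with $q\theta_1=\theta$. Set $\phi=\theta_1|_S+\iota\Phi$. This homomorphism has the value $\theta_1(r)$ on all conjugates of $r$, it vanishes on $\gamma_{q+1}(R)$, and
$$\phi(x^q)=f(x)\ \text{ for all }x\in R.$$
So for every $g\in F$ the homomorphisms $\phi$ and $g\phi$ agree on a generating set of $S$, and $\phi$ is $F$-invariant. As $\theta_1(r)$ has order $qm$, the triple $(F,S,\phi)$ is the required marking.
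\end{proof}

\section{The examples}\label{examples}
In the next two subsections we fix a regular marking $(F,R,\omega)$ of $G$ and a uniform homomorphism $\theta:R\to\T$ with $p\theta=\omega$. In general $\theta$ is not invariant. Since $p\theta$ is, we can write
\begin{equation}\label{eq:eta}
g\theta-\theta=\iota\,\eta(g)\qquad(g\in G)
\end{equation}
with a $1$-cocycle $\eta:G\to Z^*$. As $\theta$ is uniform, every $\eta(g)$ vanishes on $B$. Our aim is to cancel $\eta$ by a polynomial whose degree does not depend on $G$.

\subsection{A polynomial on the cycles}
The following proposition was suggested by the fact that the Frobenius map annihilates the higher homotopy groups of a simplicial commutative $k$-algebra, see \cite[Section 11]{BS}. The proof does not use this fact.

\begin{proposition}\label{prop:cycles}
There is a polynomial $P\in\Pol(Z)$ such that $gP-P=-\eta(g)$, as functions on $Z$, for all $g\in G$.
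\end{proposition}

\begin{proof}
We first note that $\eta$ is a coboundary on every abelian subgroup $K/R$ of $G$. Indeed, $\omega$ extends to $K$ by Lemma~\ref{lem:marking}. As $K$ is free, this extension equals $p\theta_K$ for a homomorphism $\theta_K:K\to\T$. The restriction of $\theta_K$ to $R$ is $K$-invariant, and $\theta-\theta_K=\iota\ell$ for some $\ell\in Z^*$. So $\eta(g)=g\ell-\ell$ for $g\in K/R$.

Let $I=\partial C_1$ in \eqref{eq:complex}. It is the kernel of the augmentation $\varepsilon:C_0\to k$. The restriction map $\Pol(C_0)\to\Pol(I)$ is surjective with kernel $\varepsilon\cdot S^{p-1}(C_0^*)$, which is free by Lemma~\ref{lem:poly}(1). Hence it induces isomorphisms on the cohomology in positive degrees of every subgroup of $G$. We embed $\Pol(I)$ in $\Pol(C_1)$ by means of $\partial$ and set
$$L=\Pol(C_1)/\Pol(I).$$
For each subgroup $D\leq G$ we obtain an exact sequence, compatible with restriction,
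\begin{equation}\label{eq:long}
H^1(D,\Pol(C_0))\xrightarrow{\partial^*}H^1(D,\Pol(C_1))\to H^1(D,L)\to H^2(D,\Pol(C_0)).
\end{equation}

The map $\ell\mapsto\ell^p$ is $kG$-linear, and it induces a map from $Z^*=C_1^*/I^*$ to $L$. Let $\kappa\in H^1(G,L)$ be the image of $[\eta]$. Restriction of polynomials to $Z$ gives a map $L\to\Pol(Z)$, which sends $\kappa$ to the class of the cocycle $g\mapsto\eta(g)^p$. As functions on $Z$ we have $\eta(g)^p=\eta(g)$. So it suffices to show that $\kappa=0$.

By the first paragraph $\kappa$ vanishes on all abelian subgroups. By Lemma~\ref{lem:poly}(2) its image in $H^2(G,\Pol(C_0))$ is zero. So $\kappa$ is the image of a class $\xi\in H^1(G,\Pol(C_1))$.

Fix $T\in\mathcal{T}$ and let $\nu=\sum_{u\in T}u$. As $C_0$ and $C_1$ are free, we have $C_0^T=\nu C_0$ and $\partial(C_1^T)=\nu I$. Thus $\partial(C_1^T)$ has codimension at most one in $C_0^T$. By Lemma~\ref{lem:poly}(3) the kernel $A_T$ of
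$$\partial^*:H^1(T,\Pol(C_0))\longrightarrow H^1(T,\Pol(C_1))$$
has dimension at most one. So the $p$-group $C_G(T)$ acts trivially on $A_T$.

Since $\kappa|_T=0$, there is a class $\zeta_T$ with $\partial^*\zeta_T=\xi|_T$. Let $h\in C_G(T)$. The group $D=\langle T,h\rangle$ is abelian, so by \eqref{eq:long} the class $\xi|_D$ also has a preimage under $\partial^*$. The restriction of this preimage to $T$ is fixed by $h$ and differs from $\zeta_T$ by an element of $A_T$. Hence $h$ fixes $\zeta_T$.

By Lemma~\ref{lem:poly}(2) for $C_0$ there is a class $\zeta\in H^1(G,\Pol(C_0))$ which restricts to $\zeta_T$ for every $T\in\mathcal{T}$. The same lemma for $C_1$ gives $\partial^*\zeta=\xi$. Therefore $\kappa=0$.
\end{proof}

\subsection{A polynomial on the homology}
The function $\theta+\iota P$ is invariant, but $P$ need not factor through $V=Z/B$, as Proposition~\ref{prop:realize} requires. We repair this after one stabilization, by means of a nonlinear substitute for averaging over $E$.

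\begin{lemma}\label{lem:mean}
Let $\Omega$ be an $E$-set with at most $p(p+1)$ elements on which every element of $E$ has a fixed point. Then there is an $E$-invariant function $\Psi:k^\Omega\to k$, given by a homogeneous polynomial of degree $p^3$, such that
\begin{equation}\label{eq:shift}
\Psi(\varphi+t\mathbf{1})=\Psi(\varphi)+t\qquad(\varphi\in k^\Omega,\ t\in k),
\end{equation}
where $\mathbf{1}=(1,\dots,1)$.
\end{lemma}

\begin{proof}
If $e\varphi=\varphi+t\mathbf{1}$ with $e\in E$, then evaluation at a fixed point of $e$ shows that $t=0$. Choose a representative $\varphi_0$ in each orbit of $E\times k$ on $k^\Omega$, with $0$ among the representatives. Then $\Psi_0(e\varphi_0+t\mathbf{1})=t$ defines an $E$-invariant function which satisfies \eqref{eq:shift} and vanishes at $0$. The same is true of
$$\Psi(\varphi)=-\sum_{c\in k\setminus\{0\}}c^{-1}\Psi_0(c\varphi),$$
and in addition $\Psi(c\varphi)=c\Psi(\varphi)$ for all $c\in k$.

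Write $\Psi$ as the unique polynomial of degree at most $p-1$ in each variable. Each of its monomials has a positive degree $n\equiv1\pmod{p-1}$, and $n\leq(p-1)|\Omega|<p^3$. Multiplying such a monomial by the $(p^3-n)$-th power of one of its variables does not change the function it defines.
\end{proof}

We mark the objects belonging to the stabilization by a superscript $+$.

\begin{proposition}\label{prop:homology}
There is a homogeneous polynomial $P^+$ of degree $p^4$ on $V^+$ such that the function $\theta\pi+\iota P^+$ on $R^+$ is $F^+$-invariant.
\end{proposition}

\begin{proof}
Let $D_2\to D_1\to D_0$ be the chain complex over $k$ of the covering of the torus defined by $\langle a,b\mid[a,b]\rangle\to E$. Its faces are indexed by $E$. Call $\lambda\in D_1^*$ a \emph{potential} if $\lambda(\partial e)=1$ for every face $e\in E$. The group $E$ permutes the potentials.

Each subgroup of order $p$ of $E$ fixes a potential. Indeed, the quotient of the covering by this subgroup is a torus with $p$ faces. The $2$-cochain with constant value $1$ vanishes on its fundamental class, so it is the coboundary of a $1$-cochain. The pullback of this $1$-cochain is a fixed potential. Choose one for each of the $p+1$ subgroups of order $p$, and let $\Omega$ be the union of their $E$-orbits. Then Lemma~\ref{lem:mean} applies to $\Omega$.

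The edges of the stabilized surface are labelled either by a basis element of $F$ or by one of $a,b$, and its faces are indexed by $G\times E$. Both $r$ and $[a,b]$ are trivial in $G\times E$. So the boundary of a face is the sum of two closed loops, and we have
$$C_1^+=(C_1\otimes kE)\oplus(kG\otimes D_1),\qquad \partial(g,e)=\partial g\otimes e+g\otimes\partial e.$$
Here $\partial g\in B$ is the boundary of the face $g\in C_2$. On cycles, $\pi$ is induced by the map $C_1^+\to C_1$ which sends $x\otimes e$ to $x$ and kills the second summand.

For $\lambda\in\Omega$ define a $kG$-linear map $s_\lambda:C_1^+\to C_1$ by
$$s_\lambda(x\otimes e)=x,\qquad s_\lambda(g\otimes v)=-\lambda(v)\,\partial g.$$
As $\lambda$ is a potential, $s_\lambda$ kills every $\partial(g,e)$. Moreover $s_\lambda-\pi$ takes values in $B$. Hence $s_\lambda$ induces a $kG$-linear map $V^+\to Z$. For $e\in E$ we have $s_\lambda(e^{-1}w)=s_{e\lambda}(w)$.

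With $P$ from Proposition~\ref{prop:cycles} and $\Psi$ from Lemma~\ref{lem:mean}, put
$$P^+(w)=\Psi\bigl((P(s_\lambda w))_{\lambda\in\Omega}\bigr)\qquad(w\in V^+).$$
This function is given by a homogeneous polynomial of degree $p^4$. It is $E$-invariant because $\Psi$ is, and $\theta\pi$ is $E$-invariant because $\pi$ kills $a$ and $b$.

Let $g\in G$. Since $\eta(g)$ vanishes on $B$, we have for every $\lambda\in\Omega$
$$P(s_\lambda g^{-1}w)=P(g^{-1}s_\lambda w)=P(s_\lambda w)-\eta(g)(\pi w).$$
The last term does not depend on $\lambda$. So \eqref{eq:shift} gives $gP^+-P^+=-\eta(g)\pi$. By \eqref{eq:eta} the function $\theta\pi+\iota P^+$ is fixed by $g$. It is thus invariant under $G\times E=F^+/R^+$.
\end{proof}

\subsection{Proof of Theorems 1 and 2}
We can now take a root whose order exceeds its cost.

\begin{proposition}\label{prop:gain}
Suppose that $G$ has a regular marking of order $m$. Then there is a finite $p$-group of exponent dividing $p^4\exp G$ which has a marking of order $p^5m$.
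\end{proposition}

\begin{proof}
After several stabilizations we may assume that $p^5m$ divides $|G|$. By Lemma~\ref{lem:root} there is a uniform $\theta:R\to\T$ with $p\theta=\omega$, and $\theta(r)$ has order $pm$. By Proposition~\ref{prop:homology} the hypotheses of Proposition~\ref{prop:realize} hold for the group $G\times E=F^+/R^+$, the uniform homomorphism $\theta\pi$, the polynomial $P^+$ and $q=p^4$. The resulting marking has order $p^4\cdot pm$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Write $n=j+5l$ with $1\leq j\leq5$, so that $l=\lfloor(n-1)/5\rfloor$. Start with the marking of Example~\ref{ex:Heisenberg}, for which the exponent of the group and the order of the marking are both $p^j$. An application of Proposition~\ref{prop:regular} followed by Proposition~\ref{prop:gain} multiplies the exponent by at most $p^5$ and the order by $p^6$. After $l$ such rounds we have a finite $p$-group $G_n$ of exponent dividing $p^n$ with a marking of order
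$$p^{j+6l}=p^{n+l}.$$
By Lemma~\ref{lem:marking}, $p^{n+l}$ divides $\exp M(G_n)$. The group $G=G_n\times\mathbb{Z}/p^n$ has exponent $p^n$, and inflation embeds $M(G_n)$ in $M(G)$, since $G_n$ is a retract of $G$.

So (A) fails for $n\geq6$ and (B) fails for $n\geq11$. The last assertion follows from $n+l\geq 6n/5-1$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Apply Proposition~\ref{prop:regular} to the marking of $G_{n-1}$ constructed above. We obtain a finite $p$-group $H$ of exponent dividing $p^n$ with a regular marking of order $p^{n+\lfloor(n-2)/5\rfloor}$. By Lemma~\ref{lem:marking} this number divides $\exp B_0(H)$. Inflation embeds $B_0(H)$ in $B_0(G)$ for $G=H\times\mathbb{Z}/p^n$.
\end{proof}

\begin{remark}
The construction can start from any finite $p$-group $Q$ with $M(Q)\neq1$. In a Schur cover of $Q$ take an element $z$ of maximal order in the kernel and write it as a product of commutators. By appending trivial commutators we may assume that their entries generate the cover. A character of the kernel which is faithful on $\langle z\rangle$ then gives a marking of $Q$ of order $\exp M(Q)$. Hence $Q$ is a quotient of a finite $p$-group $G$ with
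$$\exp G\leq p^5\exp Q\qquad\text{and}\qquad\exp M(G)\geq p^6\exp M(Q).$$
\end{remark}

\begin{remark}
We do not expect the constant $6/5$ to be optimal. Of the five factors $p$ spent in each round, one makes the marking regular, one is the degree in Proposition~\ref{prop:cycles} and three come from Lemma~\ref{lem:mean}. A smaller power of $p$ as the degree in that lemma would improve the lower bound in Problem~\ref{prob:growth}. However, each round gains a single factor $p$ and spends at least one, so such improvements cannot raise that bound above $2$.
\end{remark}

\begin{thebibliography}{BKW74}

\bibitem[BKW74]{BKW} A.~J. Bayes, J. Kautsky and J.~W. Wamsley, \emph{Computation in nilpotent groups (application)}, Proceedings of the Second International Conference on the Theory of Groups (Canberra, 1973), Lecture Notes in Math. 372, Springer, 1974, 82--89.

\bibitem[BS17]{BS} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

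\bibitem[Bog88]{Bogomolov} F.~A. Bogomolov, \emph{The Brauer group of quotient spaces by linear group actions}, Math. USSR-Izv. \textbf{30} (1988), 455--485.

\bibitem[Dwy75]{Dwyer} W.~G. Dwyer, \emph{Homology, Massey products and maps between groups}, J. Pure Appl. Algebra \textbf{6} (1975), 177--190.

\bibitem[LM87]{LM} A. Lubotzky and A. Mann, \emph{Powerful $p$-groups. I. Finite groups}, J. Algebra \textbf{105} (1987), 484--505.

\bibitem[MS19]{MS} L. Margolis and O. Schnabel, \emph{The twisted group ring isomorphism problem over fields}, arXiv preprint, 2019.

\bibitem[MT17]{MT} J. Min\'a\v{c} and N.~D. T\^an, \emph{Triple Massey products and Galois theory}, J. Eur. Math. Soc. \textbf{19} (2017), 255--284.

\bibitem[Mor07]{Moravec07} P. Moravec, \emph{Schur multipliers and power endomorphisms of groups}, J. Algebra \textbf{308} (2007), 12--25.

\bibitem[Mor19]{Moravec19} P. Moravec, \emph{On the exponent of Bogomolov multipliers}, J. Group Theory \textbf{22} (2019), 491--504.

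\bibitem[Sam15]{Sambonet15} N. Sambonet, \emph{The unitary cover of a finite group and the exponent of the Schur multiplier}, J. Algebra \textbf{426} (2015), 344--364.

\bibitem[Sam17]{Sambonet17} N. Sambonet, \emph{Bounds for the exponent of the Schur multiplier}, J. Pure Appl. Algebra \textbf{221} (2017), 2053--2063.

\bibitem[Sch04]{Schur} I. Schur, \emph{\"Uber die Darstellung der endlichen Gruppen durch gebrochene lineare Substitutionen}, J. Reine Angew. Math. \textbf{127} (1904), 20--50.

\bibitem[Tho21]{Thomas} V.~Z. Thomas, \emph{On Schur's exponent property and its relation to Noether's rationality problem}, Indian J. Pure Appl. Math. \textbf{52} (2021), 729--734.

\bibitem[VL21]{VL} M. Vaughan-Lee, \emph{Schur's exponent conjecture -- counterexamples of exponent $5$ and exponent $9$}, Int. J. Group Theory \textbf{10} (2021), 167--173.

\bibitem[Yam64]{Yamazaki} K. Yamazaki, \emph{A note on projective representations of finite groups}, Sci. Papers College Gen. Ed. Univ. Tokyo \textbf{14} (1964), 27--36.

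\end{thebibliography}

\end{document}
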